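\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Dhid}{D_{\mathrm h}}
\newcommand{\Dexp}{D_{\mathrm e}}

\title{A sharp criterion for cloaking via anomalous localized resonance in doubly complementary media at finite frequency}
\author{Claude}
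\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen showed that a doubly complementary medium, seen from outside, behaves like an explicit effective medium as the loss goes to $0$. We extend this theorem to sources located anywhere, and we determine when its conclusion survives the insertion of an object of fixed size, not assumed small. The second question is answered for planar structures of any shape, and for bodies of revolution near a spherical structure in every dimension. For an object with a definite jump at its boundary, we prove the following: 1) if an explicit harmonic function is negative around the object, the object is cloaked; 2) if the normal derivative of this function is positive at one boundary point of a connected object, the whole object is seen, exactly as if it were placed in the effective medium; 3) these two cases leave out only a borderline one. In particular, small objects are cloaked everywhere within the critical radius of Milton and Nicorovici, but some homogeneous balls lying strictly within this radius are not cloaked at all.
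\end{abstract}

\section{Introduction}

A shell of negative index material can produce fields which blow up in one region and converge in another as the loss $\delta$ goes to $0$. This is called anomalous localized resonance (ALR). Milton and Nicorovici \cite{MN} found that it leads to cloaking. For a circular shell of radii $r_1<r_2$ in the quasistatic regime, they showed that finitely many polarizable dipoles become invisible if they lie within the critical radius $r_*=(r_2^3/r_1)^{1/2}$. For the slab lens, they suggested that every object contained in the corresponding region might be cloaked as well; see the review \cite{MM}.

Most later results concern a prescribed source. The blow up of the dissipated power was studied by Ammari et al.\ \cite{ACKLM} and by Kohn et al.\ \cite{KLSW}, and recently for detuned shells by Alexopoulos \cite{Al}. Nguyen introduced doubly complementary media in \cite{N-qs}. In \cite[Theorem 1.1]{N-ff}, he proved that for such media at finite frequency, and for any $L^2$ source outside the core-shell structure, the exterior field converges weakly to the field of an effective medium. The Maxwell equations are treated in \cite{N-max}.

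Less is known about objects. An object destroys the complementarity, and the source induced in it depends on $\delta$. Bouchitt\'e and Schweizer \cite{BS} considered a disc whose radius goes to $0$ with $\delta$. The computations of Bruno and Lintner \cite{BL} indicated that bodies of fixed size are only partially cloaked. Nguyen \cite{N-obj} then proved that small objects of fixed size adjacent to the shell are cloaked. In \cite{N-3s} he obtained this, for the Maxwell equations, for objects in a thin neighborhood of a curve on the shell. These are sufficient conditions which require smallness. We are not aware of an earlier criterion separating the extended bodies that are cloaked from those that are not.

In this paper we give such a criterion. It involves neither the frequency nor the material of the object, and it is not the condition that the object lie within the critical radius.

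\medskip
Let $d\ge2$ and $k>0$. Let $A$ be a real, symmetric, uniformly elliptic, piecewise $C^1$ matrix function on $\mR^d$ and let $\Sigma$ be a bounded real function, with $(A,\Sigma)=(I,1)$ for large $|x|$. As in \cite{N-ff}, piecewise regularity serves only to ensure unique continuation. Let $\Omega_1\Subset\Omega_2\Subset\Omega_3$ be smooth bounded connected open sets with connected complements. Set
\[
X=\Omega_3\setminus\bar\Omega_2,\qquad
s_\delta=\begin{cases}-1-i\delta&\text{in }\Omega_2\setminus\Omega_1,\\ 1&\text{elsewhere.}\end{cases}
\]
We write $B(x,r)$ for open balls and $B_r=B(0,r)$. For a diffeomorphism $T$, put
\[
T_*A=\frac{DT\,A\,DT^{\mathsf T}}{|\det DT|}\circ T^{-1},\qquad T_*\Sigma=\frac{\Sigma}{|\det DT|}\circ T^{-1}.
\]

\begin{definition}[\cite{N-qs,N-ff}]
The medium $(s_0A,s_0\Sigma)$ is \emph{doubly complementary} if there are $C^1$ diffeomorphisms $F:\bar\Omega_2\setminus\Omega_1\to\bar X$ and $T:\bar\Omega_1\to\bar\Omega_3$, with $F(x)=x$ on $\partial\Omega_2$ and $T=F$ on $\partial\Omega_1$, such that
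\[
(F_*A,F_*\Sigma)=(T_*A,T_*\Sigma)=(A,\Sigma)\quad\text{in }X.
\]
The \emph{effective medium} $(\hat A,\hat\Sigma)$ equals $(T_*A,T_*\Sigma)$ in $\Omega_3$ and $(A,\Sigma)$ elsewhere.
\end{definition}

The map $T$ is $G\circ F$ in the notation of \cite{N-ff}. We assume double complementarity throughout.

An \emph{object} consists of a smooth open set $D\Subset X$, with $X\setminus\bar D$ connected, and of coefficients $(A_c,\Sigma_c)$ equal to $(A,\Sigma)$ outside $D$. Here $A_c$ is real, symmetric, uniformly elliptic and piecewise $C^1$, and $\Sigma_c$ is real and bounded. For $0<\delta<1$ and $f\in H^{-1}(\mR^d)$ with compact support, let $u_\delta\in H^1_\loc(\mR^d)$ be the outgoing solution of
\begin{equation}\label{eq-u}
\dive(s_\delta A_c\nabla u_\delta)+k^2s_0\Sigma_cu_\delta=f\quad\text{in }\mR^d .
\end{equation}
Outgoing means that $\partial_ru-iku=o(r^{(1-d)/2})$ as $r=|x|\to\infty$. For $\varphi\in H^1_\loc(\mR^d)$, let $\cU\varphi$ equal $\varphi$ outside $\Omega_2$, $\varphi\circ F$ in $\Omega_2\setminus\Omega_1$, and $\varphi\circ T$ in $\Omega_1$. Let $\hat u$ be the outgoing solution of
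\begin{equation}\label{eq-hu}
\dive(\hat A\nabla\hat u)+k^2\hat\Sigma\hat u=\hat f\quad\text{in }\mR^d,\qquad\text{where }\langle\hat f,\varphi\rangle=\langle f,\cU\varphi\rangle .
\end{equation}
Note that $\hat f=f$ if $\supp f\cap\bar\Omega_2=\emptyset$, or if $f\in L^2$ vanishes in $\Omega_2$. If $D'$ is a union of components of $D$, then $\hat u_{D'}$ denotes the outgoing solution of \eqref{eq-hu} with $(\hat A,\hat\Sigma)$ replaced by $(A_c,\Sigma_c)$ in $D'$.

We use planar potential theory in each of the following two settings.
\begin{itemize}
\item[(G1)] $d=2$ and $A$ is Lipschitz in $\bar X$. The words harmonic, subharmonic and superharmonic then refer to the operator $\dive\big((\det A)^{-1/2}A\nabla\,\cdot\,\big)$. This is the Laplacian if $A$ is isotropic.
\item[(G2)] $d\ge3$, $X=B_{r_3}\setminus\bar B_{r_2}$, $(A,\Sigma)=(I,1)$ in $X$, and the set $D$ is invariant under rotations about the $x_1$-axis. The same words then apply to invariant functions. They refer to the restriction to the plane $\{x_3=\dots=x_d=0\}$ and to the \emph{two dimensional} Laplacian. No symmetry of $A_c$, $\Sigma_c$ or $f$ is required.
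\end{itemize}
Let $\psi_0\in C(\mR^d)$ be harmonic in $X$, equal to $-1$ in $\Omega_2$, and equal to $1$ outside $\Omega_3$. The \emph{critical region} is
\[
\Omega_*=\{\psi_0<0\}.
\]
For concentric balls and $A=I$ in $X$, this is the ball of radius $r_*=\sqrt{r_2r_3}$.

Our first result treats the case without an object.

\begin{theorem}\label{thm1}
Let $d\ge2$ and $D=\emptyset$. For every $f\in H^{-1}(\mR^d)$ with compact support and every $R>0$,
\begin{equation}\label{thm1-a}
\lim_{\delta\to0}\|u_\delta-\hat u\|_{H^1(B_R\setminus\bar\Omega_3)}=0 .
\end{equation}
If moreover (G1) or (G2) holds, $0<\alpha<1$, and $\supp f\subset\{\psi_0>2\alpha-1\}$, then
\begin{equation}\label{thm1-b}
\|u_\delta-\hat u\|_{H^1(B_R\setminus\bar\Omega_3)}\le C\delta^\alpha\|f\|_{H^{-1}} .
\end{equation}
\end{theorem}

Here and below, $C$ is independent of $\delta$ and depends on $f$ only through its support. Theorem~\ref{thm1} contains \cite[Theorem 1.1]{N-ff}. It also allows sources in the shell, in the core and on the interfaces, and it gives a rate.

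We turn to objects. Let $\psi\in C(\bar X)$ be harmonic in $X\setminus\bar D$ with
\begin{equation}\label{def-psi}
\psi=-1\text{ on }\partial\Omega_2,\qquad\psi=0\text{ on }\bar D,\qquad\psi=1\text{ on }\partial\Omega_3 ,
\end{equation}
and let $\Psi$ be the least superharmonic majorant of $\psi$ in $X$. The least superharmonic majorant of a bounded continuous function exists and is continuous \cite[Chapter 8]{HKM}. By the minimum principle, $\Psi\ge\psi_0$.

\begin{definition}
A component $D'$ of $D$ is \emph{hidden} if $\Psi<0$ in $U\setminus\overline{D'}$ for some neighborhood $U$ of $\overline{D'}$. It is \emph{exposed} if $\Psi>0$ at some point of $\overline{D'}$. The unions of the hidden and of the exposed components are denoted by $\Dhid$ and $\Dexp$.
\end{definition}

We say that the object has a \emph{definite jump} if, for some $c_0>0$ and some neighborhood $\mathcal N$ of $\partial D$,
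\begin{equation}\label{jump}
A_c-A\ge c_0I\ \text{ in }D\cap\mathcal N\qquad\text{or}\qquad A_c-A\le-c_0I\ \text{ in }D\cap\mathcal N .
\end{equation}
This puts no restriction on $\Sigma_c$, nor on $A_c$ in the rest of $D$. Our main theorem is the following.

\begin{theorem}\label{thm2}
Assume (G1) or (G2), and \eqref{jump}. Let $f\in H^{-1}(\mR^d)$ have compact support in $E:=\mR^d\setminus(\bar\Omega_*\cup\bar D)$.
\begin{enumerate}
\item If $D=\Dhid$, then $u_\delta\to\hat u$ in $H^1_\loc(E)$. Under (G1) there is $\gamma>0$, depending only on $X$, $A|_X$ and $D$, such that for every $R>0$
\begin{equation}\label{thm2-rate}
\|u_\delta-\hat u\|_{H^1(B_R\setminus\bar\Omega_3)}\le C\delta^\gamma\|f\|_{H^{-1}} .
\end{equation}
\item If $D=\Dexp$, then $u_\delta\to\hat u_D$ in $H^1_\loc(E)$.
\item Let $D=\Dhid\cup\Dexp$, and assume that the interior transmission problem
\begin{equation}\label{ITP}
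\begin{cases}
\dive(A_c\nabla v)+k^2\Sigma_cv=0,\quad\dive(A\nabla v')+k^2\Sigma v'=0&\text{in }\Dhid,\\
v=v',\quad A_c\nabla v\cdot\nu=A\nabla v'\cdot\nu&\text{on }\partial\Dhid
\end{cases}
\end{equation}
has only the zero solution in $H^1(\Dhid)^2$. Then $u_\delta\to\hat u_{\Dexp}$ in $H^1_\loc(E)$, and $u_\delta\to0$ weakly in $H^1(\Dhid)$.
\end{enumerate}
\end{theorem}

Thus a hidden component disappears in the limit, while an exposed one scatters as it would in the effective medium. The source is not renormalized. The limits in the first two statements do differ; see Remark~\ref{rem-vis}.

The next proposition makes the criterion explicit for a single body and shows that it is sharp. The normal $\nu$ points out of $D$.

\begin{proposition}\label{pro1}
Assume (G1) or (G2), and let $D$ be connected.
\begin{enumerate}
\item If $\max_{\partial D}\partial_\nu\psi<0$, then $D$ is hidden. If $\max_{\partial D}\partial_\nu\psi>0$, then $D$ is exposed.
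\item If $D$ is not exposed, then every connected object $D'\Subset D$, considered on its own, is hidden. Hence, in a family of connected objects with $D_t\Subset D_{t'}$ for $t<t'$, at most one member is neither hidden nor exposed.
\item If $\bar D\not\subset\Omega_*$, then $D$ is exposed.
\end{enumerate}
\end{proposition}

The converse of the last statement is false. In Section~\ref{sect-lens} we find exposed balls whose closure lies in $B_{r_*}$, and exposed bodies arbitrarily close to the shell. So the analogue of the suggestion in \cite{MN} fails for the circular and spherical lenses at finite frequency.

In the plane, condition \eqref{jump} can be dropped under a stronger geometric assumption.

\begin{proposition}\label{pro2}
Assume (G1). Let $\omega$ be harmonic in $X\setminus\bar D$, equal to $1$ on $\partial\Omega_2$ and to $0$ on $\partial\Omega_3\cup\bar D$. Suppose that $\omega>1/2$ on $\partial U$ for some open set $U$ with $D\Subset U\Subset X$. Then the conclusions of the first statement of Theorem~\ref{thm2} hold for all $(A_c,\Sigma_c)$, without \eqref{jump}. Given finitely many points of $X\cap\Omega_*$, the assumption holds for every $D$ contained in a sufficiently small neighborhood of them.
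\end{proposition}

We do not treat borderline components, objects touching the shell (which are allowed in \cite{N-obj,N-3s}), or sources in $\bar\Omega_*$ when an object is present.

The proofs start from the reflections of \cite{N-refl} and the removal of the singular part in \cite{N-ff}, which is credited there to a remark of Sandier. These produce two functions $w$ and $z$, with small Cauchy data on $\partial\Omega_2$ and on $\partial\Omega_3$ respectively. As in \cite{MN}, a bound on the power constrains the source induced in the object. Our main step is to replace three spheres inequalities by the subharmonicity of local growth exponents. For holomorphic functions this is the classical idea behind the two constants theorem \cite{Ra}; here it is derived from Carleman estimates. It turns out that the exponent of $w$ is at most $\Psi$ and that of $z$ is at most $-\Psi$. The first bound gives cloaking and the second gives visibility, which is why one function governs both.

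Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sect-thm1} and~\ref{sect-thm2}, and the two propositions in Section~\ref{sect-pro}. Section~\ref{sect-lens} applies the results to the circular and spherical lenses.

\section{Proof of Theorem~\ref{thm1}}\label{sect-thm1}

The lemmas of this section are also used later, so an object is allowed in them. Fix $R$ so large that $B_R$ contains $\bar\Omega_3$ and the supports of $f$, $A-I$ and $\Sigma-1$. Let $\cH=H^1(B_R)$ and
\[
V_j=\{v\in H^1(X):\ v=0\text{ on }\partial\Omega_j\},\qquad j=2,3 .
\]
Functions in $V_2$ are extended by $0$ in $\Omega_2$, and functions in $V_3$ by $0$ outside $\Omega_3$. A prime on a space denotes its antidual, and $\|\cdot\|$ is the norm of $\cH$, $\cH'$ or $H^1(X)$.

Let $\Lambda$ be the outgoing Dirichlet-to-Neumann map on $\partial B_R$. Recall that $\Re\langle\Lambda u,u\rangle\le0$, and that $\Im\langle\Lambda u,u\rangle>0$ unless $u=0$ on $\partial B_R$. Define
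\begin{align*}
\cB_\delta(u,v)&=\int_{B_R}\big(s_\delta A_c\nabla u\cdot\nabla\bar v-k^2s_0\Sigma_cu\bar v\big)-\langle\Lambda u,v\rangle,\\
\hat b(u,v)&=\int_{B_R}\big(\hat A\nabla u\cdot\nabla\bar v-k^2\hat\Sigma u\bar v\big)-\langle\Lambda u,v\rangle,\\
a(u,v)&=\int_XA\nabla u\cdot\nabla\bar v,\qquad b(u,v)=a(u,v)-k^2\int_X\Sigma u\bar v,\\
c_{D'}(u,v)&=\int_{D'}\big((A_c-A)\nabla u\cdot\nabla\bar v-k^2(\Sigma_c-\Sigma)u\bar v\big),\qquad c=c_D .
\end{align*}
With $\ell(v)=-\langle f,\bar v\rangle$, equation \eqref{eq-u} reads $\cB_\delta(u_\delta,\cdot)=\ell$.

By the Fredholm alternative and unique continuation, $\hat b$ and $\hat b+c_{D'}$ define isomorphisms from $\cH$ to $\cH'$. (In $\Omega_3$, unique continuation for $\hat A$ follows from that for $A$ by the change of variables $T$.) Let $\cG:\cH'\to\cH$ be given by $\hat b(\cG p,\cdot)=p$.

The first lemma is a version of the stability estimate in \cite{N-ff,N-obj}.

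\begin{lemma}\label{lem-stab}
For $0<\delta<1$ and $\ell\in\cH'$, there is a unique $u\in\cH$ with $\cB_\delta(u,\cdot)=\ell$, and
\begin{equation}\label{stab}
\delta\|u\|^2\le C\big(|\ell(u)|+\delta\|\ell\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $J(u)=\|\nabla u\|_{L^2(\Omega_2\setminus\Omega_1)}^2+\Im\langle\Lambda u,u\rangle$. For all $u\in\cH$,
\begin{equation}\label{gard}
C^{-1}\|u\|^2\le\Re\cB_\delta(u,u)+CJ(u)+C\|u\|_{L^2}^2,\qquad\delta J(u)\le-C\,\Im\cB_\delta(u,u).
\end{equation}
So the problem is Fredholm of index $0$. It suffices to prove that solutions satisfy $\|u\|^2\le C(J(u)+\|\ell\|^2)$ uniformly in $\delta$. If not, there are $\delta_n$, $\ell_n$ and solutions $u_n$ with $\|u_n\|=1$ and $J(u_n)+\|\ell_n\|\to0$. Along a subsequence, $\delta_n\to\delta_*\in[0,1]$ and $u_n\rightharpoonup u$, and $u\ne0$ by \eqref{gard}. We have $\cB_{\delta_*}(u,\cdot)=0$, and $J(u)=0$ by weak lower semicontinuity. Thus $u$ has zero Cauchy data on $\partial B_R$. Unique continuation, applied in turn outside $\Omega_2$, in the shell and in the core, gives $u=0$. This is a contradiction.
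\end{proof}

Following \cite{N-ff}, we associate with $u\in\cH$ the functions $u_1=u\circ F^{-1}$ in $X$ and $u_2=u\circ T^{-1}$ in $\Omega_3$, and we set
\[
w=u-u_1,\quad z=u_2-u_1\quad\text{in }X,\qquad
h=\begin{cases}u&\text{in }B_R\setminus\Omega_3,\\ u-u_1+u_2&\text{in }X,\\ u_2&\text{in }\Omega_2.\end{cases}
\]

\begin{lemma}\label{lem-unf}
The map $u\mapsto(h,w,z)$ is an isomorphism from $\cH$ onto $\cH\times V_2\times V_3$. It sends $\cU h$ to $(h,0,0)$. If $u'$ corresponds to $(h',w',z')$, then
\begin{equation}\label{unf}
\cB_\delta(u,u')=\hat b(h,h')-b(w,z')-b(z,w')-i\delta\,a(u_1,u_1')+c(u,u').
\end{equation}
\end{lemma}

\begin{proof}
The traces of $u$ match on $\partial\Omega_2$ and $\partial\Omega_1$ exactly when $u=u_1$ on $\partial\Omega_2$ and $u_1=u_2$ on $\partial\Omega_3$. So the map is well defined, and its inverse is given by
\[
u=h-z\ \text{ in }B_R\setminus\Omega_2,\qquad u_1=h-w-z\ \text{ in }X,\qquad u_2=h-w\ \text{ in }\Omega_3 .
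\]
Change variables by $F$ in the shell and by $T$ in the core. Apart from the last two terms of \eqref{unf}, the integrals over $X$ add up to
\[
b(u,u')-b(u_1,u_1')+b(u_2,u_2')=b(h,h')-b(w,z')-b(z,w'),
\]
as one checks by expanding. The remaining terms add up to $\hat b(h,h')-b(h,h')$.
\end{proof}

Let $u=u_\delta$ and suppose that $\supp f\cap\bar\Omega_2=\emptyset$. Put $p=c(u,\cdot)\in\cH'$. By Lemma~\ref{lem-unf},
\begin{align}
\hat b(h,h')&=\ell(h')-p(h')+i\delta\,a(u_1,h')&&\text{for }h'\in\cH,\label{eq-h}\\
b(w,z')&=\ell(z')-p(z')+i\delta\,a(u_1,z')&&\text{for }z'\in V_3,\label{eq-w}\\
b(z,w')&=i\delta\,a(u_1,w')&&\text{for }w'\in V_2.\label{eq-z}
\end{align}

We now introduce growth exponents. Let $\delta_n\to0$ and define $\tau_n$ by $e^{\tau_n}=\delta_n^{-1/2}$. Let $O$ be open and let $\|v_n\|_{H^1(O)}\le Ce^{\tau_n}$. The \emph{exponent} of $(v_n)$ is the function
\[
\mu(x)=\max\Big\{-1,\ \lim_{r\to0}\limsup_{n\to\infty}\frac1{\tau_n}\log\|v_n\|_{H^1(B(x,r))}\Big\},\qquad x\in O .
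\]
It is upper semicontinuous, takes values in $[-1,1]$, and is unaffected by $C^1$ changes of variables. By a finite covering, for every compact $K\subset O$,
\begin{equation}\label{cover}
\mu<t\text{ on }K\quad\Longrightarrow\quad\|v_n\|_{H^1(O')}=o(e^{t\tau_n})\text{ for some neighborhood }O'\text{ of }K .
\end{equation}
We write $\mu_\lambda=\max\{\mu,\lambda\}$ for $\lambda\ge-1$.

\begin{lemma}\label{lem-test}
Let $O\subset\mR^m$ and $P=\dive(\kappa\nabla\,\cdot\,)+q$, where the scalar function $\kappa>0$ is locally Lipschitz and $q$ is locally bounded. Assume that $\|v_n\|_{H^1(O)}\le Ce^{\tau_n}$ and $\|Pv_n\|_{H^{-1}(O)}\le Ce^{\lambda\tau_n}$. Let $\phi$ be smooth and real near $\xi\in O$. Then $\mu_\lambda-\phi$ has no local maximum at $\xi$ in either of the following cases:
\begin{itemize}
\item[(a)] $m=2$ and $\Delta\phi(\xi)<0$;
\item[(b)] $\nabla\phi(\xi)\neq0$, and $\nabla^2\phi(\xi)$ has negative trace on every $2$-plane containing $\nabla\phi(\xi)$.
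\end{itemize}
\end{lemma}

\begin{proof}
In both cases there is a ball $B$ centered at $\xi$ such that
\begin{equation}\label{carl}
\tau\int e^{-2\tau\phi}\big(|v|^2+|\nabla v|^2\big)\le C\int e^{-2\tau\phi}|\Delta v|^2\qquad\text{for }v\in H^2_0(B)\text{ and large }\tau .
\end{equation}
In case (b) this is H\"ormander's Carleman estimate, since (b) is the sub-ellipticity condition for the Laplacian and the weight $-\phi$; see \cite[Chapter VIII]{Ho} or \cite[Section 3]{LL}. In case (a), integration by parts gives the classical inequality
\[
\int e^{-2\tau\phi}|\bar\partial g|^2\ge\frac\tau2\int(-\Delta\phi)\,e^{-2\tau\phi}|g|^2\qquad\text{for }g\in H^1_0(B).
\]
Applying it to $g=\partial v$, $g=\partial\bar v$ and $g=v$ yields \eqref{carl}.

Suppose that $\mu_\lambda-\phi$ has a local maximum at $\xi$. If $\mu(\xi)\le\lambda$, then $\phi$ has a local minimum at $\xi$, which (a) and (b) exclude. So $\mu(\xi)>\lambda$. Add $|x-\xi|^4$ and a constant to $\phi$, and shrink $B$. We may then assume that $\mu(\xi)=\phi(\xi)$, that $\mu_\lambda<\phi$ in $B\setminus\{\xi\}$, and that $-P$ is coercive on $H^1_0(B)$.

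Let $g_n\in H^1_0(B)$ solve $Pg_n=Pv_n$, so that $\|g_n\|_{H^1(B)}\le Ce^{\lambda\tau_n}$. Then $\tilde v_n=v_n-g_n$ belongs to $H^2_\loc(B)$ and satisfies $|\Delta\tilde v_n|\le C(|\tilde v_n|+|\nabla\tilde v_n|)$. Take $\eta\in C_c^\infty(B)$ equal to $1$ in a ball $B'$ centered at $\xi$. Apply \eqref{carl} to $\eta\tilde v_n$ with $\tau=\tau_n$ and absorb the lower order terms. For large $n$ and some $\eps>0$, we obtain
\[
\int_{B'}e^{-2\tau_n\phi}\big(|\tilde v_n|^2+|\nabla\tilde v_n|^2\big)\le C\int_{\supp\nabla\eta}e^{-2\tau_n\phi}\big(|\tilde v_n|^2+|\nabla\tilde v_n|^2\big)\le Ce^{-2\eps\tau_n}.
\]
The last inequality follows by covering the compact set $\supp\nabla\eta$, on which $\mu_\lambda<\phi$, by small balls. Hence $\mu(\xi)\le\max\{\lambda,\phi(\xi)-\eps\}<\mu(\xi)$, a contradiction.
\end{proof}

Under (G1), extend $(A,\Sigma)|_X$ to a neighborhood $X'$ of $\bar X$, keeping $A$ Lipschitz and elliptic and $\Sigma$ bounded. Under (G2), extend it by $(I,1)$ to a larger concentric shell $X'$. Let $L=\dive(A\nabla\,\cdot\,)+k^2\Sigma$ be the resulting operator in $X'$.

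Under (G2), write $x=(x_1,x')$, and let $\Pi_j$ be the projection onto the spherical harmonics of degree $j$ in the variable $x'/|x'|\in\mathbb S^{d-2}$. On $H^1$ of an invariant open set, the $\Pi_j$ are orthogonal projections whose sum is the identity. They commute with $L$, they are symmetric with respect to $b$, and they act on functionals by duality.

\begin{lemma}\label{lem-sub}
Assume (G1) or (G2). Let $O\subset X'$ be open, and suppose that $\|v_n\|_{H^1(O)}\le Ce^{\tau_n}$ and $\|Lv_n\|_{H^{-1}(O)}\le Ce^{\lambda\tau_n}$. Under (G2), suppose also that $O$ is invariant and that $v_n=\Pi_jv_n$ for a fixed $j$. Then $\mu_\lambda$ is subharmonic in $O$.
\end{lemma}

\begin{proof}
In the situation of Lemma~\ref{lem-test} with $m=2$, the function $\mu_\lambda$ is subharmonic for the Laplacian. Indeed, let $H$ be a harmonic polynomial. By (a), the maximum of $\mu_\lambda-H+\eps|x|^2$ over a closed disc is attained on its boundary, and we let $\eps\to0$.

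\smallskip
\noindent\underline{Case 1:} (G1) holds. Near each point there are isothermal coordinates \cite{Ch}, that is, a $C^1$ diffeomorphism $\Theta$ with $\Theta_*A=\kappa I$. Here $\kappa=\sqrt{\det A}\circ\Theta^{-1}$ is Lipschitz, and the operator in (G1) becomes the Laplacian. The observation above applies.

\smallskip
\noindent\underline{Case 2:} (G2) holds. Write $v_n=\sum_lW_{n,l}(x_1,t)Y_l(x'/t)$, where $t=|x'|$ and $(Y_l)$ is an orthonormal basis of the spherical harmonics of degree $j$. The $Y_l$ are linearly independent on every open subset of the sphere. Hence, off the axis, $\mu$ is the maximum over $l$ of the planar exponents of $(W_{n,l})_n$. In particular $\mu$ is invariant. Locally in $\{t>0\}$,
\[
\dive(t^{d-2}\nabla W_{n,l})+t^{d-2}\big(k^2-j(j+d-3)t^{-2}\big)W_{n,l}=O(e^{\lambda\tau_n})\quad\text{in }H^{-1}.
\]
So $\mu_\lambda$ is subharmonic off the axis.

It remains to prove the sub-mean inequality for a closed planar disc in $O$ centered on the axis. On the boundary circle, $\mu_\lambda$ is a decreasing limit of harmonic polynomials that are even in $x_2$. It therefore suffices to show that, for such a polynomial $H$, the inequality $\mu_\lambda\le H$ passes from the circle to the disc.

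Suppose that the maximum $M$ of $\mu_\lambda-H$ over the disc is positive. In each half disc, $\mu_\lambda-H$ is at most $M$ times the harmonic measure of the diameter. So $M$ is attained at an interior point $\xi$ of the diameter. By Hopf's lemma for this harmonic measure, and since $H$ is even in $x_2$, there is $c_1>0$ such that
\[
\mu_\lambda(x)\le M+H(x_1,0)-c_1|x'|\qquad\text{for }x\in\mR^d\text{ near }\xi .
\]
Consider in $\mR^d$ the function
\[
\phi_\eps(x)=H(x_1,0)+(x_1-\xi_1)^2-N|x'|^2+\eps x_2 .
\]
Fix $N$ so large that, near $\xi$, the Hessian of $\phi_\eps$ has negative trace on every $2$-plane. On a small closed ball centered at $\xi$, the function $\mu_\lambda-\phi_0$ attains its maximum only at $\xi$. Hence, for small $\eps>0$, the maximum of $\mu_\lambda-\phi_\eps$ over this ball is attained at an interior point. There $x_2\le0$, because $\mu_\lambda-\phi_0$ is even in $x_2$. Thus $\partial_2\phi_\eps=\eps-2Nx_2>0$ at this point, which contradicts Lemma~\ref{lem-test}(b).
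\end{proof}

We will use the following fact. If $\mu$ is bounded and subharmonic near a boundary point $\xi$ of a smooth open set $U$, then
\begin{equation}\label{thin}
\mu\le t\text{ in }U\text{ near }\xi\quad\Longrightarrow\quad\mu(\xi)\le t .
\end{equation}
Indeed, the sub-mean inequality on small discs and upper semicontinuity give $\mu(\xi)\le\frac12t+\frac12\mu(\xi)$.

For $z\in V_3$, put
\[
|z|_\delta=\delta^{1/2}\|z\|+\delta^{-1/2}\|b(z,\cdot)\|_{V_2'} .
\]
By \eqref{eq-z}, the component $z$ of $u_\delta$ satisfies
\begin{equation}\label{z-bd}
|z|_\delta\le C\delta^{1/2}\|u_\delta\| .
\end{equation}

\begin{lemma}\label{lem-z}
Assume (G1) or (G2). Let $-1<\beta<1$ and let $O\Subset\{\psi_0>\beta\}$ be open. Then $\|z\|_{H^1(O)}\le C\delta^{\beta/2}|z|_\delta$ for all $z\in V_3$ and $0<\delta<1$.
\end{lemma}

\begin{proof}
Otherwise there are $z_n$ and $\delta_n$ with $|z_n|_{\delta_n}=1$ and $\|z_n\|_{H^1(O)}\ge n\delta_n^{\beta/2}$. This forces $\delta_n\to0$. In $X'\setminus\bar\Omega_2$ we have $\|z_n\|_{H^1}\le e^{\tau_n}$ and $\|Lz_n\|_{H^{-1}}\le e^{-\tau_n}$. The exponent $\mu$ of $(z_n)$ is at most $1$, and it equals $-1$ outside $\bar\Omega_3$. By \eqref{cover}, we reach a contradiction once we show that $\mu\le-\psi_0$.

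Under (G1), $\mu$ is subharmonic by Lemma~\ref{lem-sub}, and $\mu=-1$ on $\partial\Omega_3$ by \eqref{thin}. The maximum principle gives $\mu\le-\psi_0$.

Under (G2), let $g(x)=\log\big(|x|^2/(r_2r_3)\big)/\log(r_3/r_2)$, which equals $\psi_0$ in $\bar X$. For $0<\eps<1/2$, the radial function $\phi=-g+\eps(2-g^2)$ satisfies $\phi_r<0$ and $\phi_{rr}+\phi_r/r<0$ for $r\ge r_2$. This is condition (b) of Lemma~\ref{lem-test}. Moreover $\mu<\phi$ near $\partial B_{r_2}$ and on a sphere slightly larger than $\partial B_{r_3}$. Hence $\mu\le\phi$ in between, and we let $\eps\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
Here $c=0$. Taking $u'=\cU h'$ in \eqref{unf} gives $\hat b(h-\hat u,h')=i\delta\,a(u_1,h')$. Since $h=u_\delta$ outside $\Omega_3$,
\begin{equation}\label{far}
\|u_\delta-\hat u\|_{H^1(B_R\setminus\bar\Omega_3)}\le C\delta\|u_\delta\| .
\end{equation}
By \eqref{stab}, $\delta u_\delta$ is bounded in $\cH$. Each weak limit point $u$ as $\delta\to0$ satisfies $\cB_0(u,\cdot)=0$. By \eqref{unf}, its component $h$ vanishes, and its components $w$ and $z$ solve $Lw=Lz=0$ in $X$ with zero Cauchy data on $\partial\Omega_2$ and on $\partial\Omega_3$ respectively. So $u=0$. Thus $\delta u_\delta\rightharpoonup0$, and \eqref{stab} gives
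\[
\|\delta u_\delta\|^2\le C\big(|\ell(\delta u_\delta)|+\delta^2\|\ell\|^2\big)\to0 .
\]
Together with \eqref{far}, this proves \eqref{thm1-a}.

Under the additional assumptions, the function $\tilde u=u_\delta-\cU\hat u$ satisfies
\[
\cB_\delta(\tilde u,u')=-\ell(z')+i\delta\,a(\hat u,u_1')\qquad\text{for }u'\in\cH,
\]
and it has the same component $z$ as $u_\delta$. Lemma~\ref{lem-z} with $\beta=2\alpha-1$ and \eqref{z-bd} give $|\ell(z)|\le C\delta^\alpha\|\ell\|\|u_\delta\|$. Applying \eqref{stab} to $\tilde u$, we get
\[
\delta\|\tilde u\|^2\le C\delta^\alpha\|\ell\|\big(\|\tilde u\|+\|\ell\|\big).
\]
Hence $\|u_\delta\|\le C\delta^{\alpha-1}\|\ell\|$, and \eqref{thm1-b} follows from \eqref{far}.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sect-thm2}

In this section (G1) or (G2) holds, and $\|\cdot\|_*$ denotes the norm of $H^1(B_R\setminus\bar\Omega_*)$. We need three lemmas. The first is responsible for visibility.

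\begin{lemma}\label{lem-exp}
Let $\delta_n\to0$ and $z_n\in V_3$ satisfy $|z_n|_{\delta_n}+\|z_n\|_{H^1(D)}\le C$. Then $z_n\rightharpoonup0$ in $H^1(\Dexp)$.
\end{lemma}

\begin{proof}
Under (G2), it suffices to treat $\Pi_jz_n$ for each $j$. So we may assume that Lemma~\ref{lem-sub} applies in $X'\setminus\bar\Omega_2$ with $\lambda=-1$. The exponent $\mu$ of $(z_n)$ is then subharmonic and at most $1$. By \eqref{thin}, $\mu=-1$ on $\partial\Omega_3$ and $\mu\le0$ on $\bar D$. The maximum principle in $X\setminus\bar D$ gives $\mu\le-\psi$. Thus $-\mu$ is a superharmonic majorant of $\psi$, and
\[
\mu\le-\Psi\quad\text{in }X .
\]
By \eqref{cover}, $z_n\to0$ in a nonempty open subset of each exposed component. Every weak limit point $z$ in $H^1(D)$ solves $Lz=0$, so it vanishes in $\Dexp$ by unique continuation.
\end{proof}

The second lemma is responsible for cloaking.

\begin{lemma}\label{lem-hid}
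Let $K\subset B_R\setminus\bar\Omega_*$ be compact. Let $\delta_n\to0$, $w_n\in V_2$ and $p_n,\ell_n\in\cH'$ satisfy $\supp p_n\subset\bar D$, $\supp\ell_n\subset K$, and
\begin{equation}\label{hyp-w}
\delta_n^{1/2}\|w_n\|+\delta_n^{-1/2}\|b(w_n,\cdot)+p_n-\ell_n\|_{V_3'}+\|\ell_n\|\le C .
\end{equation}
Let $\Phi$ be a continuous superharmonic majorant of $\psi$ in $X$. Let $0<\gamma<1/2$, and let $\chi\in C^\infty_c(X\cap\Omega_*)$ be real, with $\Phi<-2\gamma$ on $\supp\nabla\chi$.
\begin{enumerate}
\item Under (G1), if $(p_n)$ is bounded or if $\Phi\ge1$ on $\bar D$, then $\|\cG(\chi p_n)\|_*=o(\delta_n^\gamma)$.
\item Under (G2), if $(p_n)$ is bounded and $\chi$ is invariant, then $\|\cG(\chi p_n)\|_*\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (G1), and let $\mu$ be the exponent of $(w_n)$ in $O=X'\cap\Omega_3$. By Lemma~\ref{lem-sub}, $\mu$ is subharmonic in $O\setminus(\bar D\cup K)$ and $\mu_0=\max\{\mu,0\}$ is subharmonic in $O\setminus\bar D$. If $(p_n)$ is bounded, then $\mu_0$ is subharmonic in all of $O$. We claim that
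\begin{equation}\label{mu-w}
\mu\le\Phi\quad\text{in }X .
\end{equation}
We have $\mu\le1$, and $\mu=-1$ on $\partial\Omega_2$ by \eqref{thin}. So $\limsup(\mu-\Phi)\le0$ at $\partial X$. If \eqref{mu-w} fails, then $\mu-\Phi$ attains a positive maximum $M$, on a compact subset $Z$ of $X$. We show that $Z$ is open, which is absurd.

Let $\xi\in Z$. If $\xi\notin\bar D\cup K$, the strong maximum principle applies to $\mu-\Phi$ near $\xi$. Let now $\xi\in\bar D\cup K$. Then $\Phi(\xi)\ge0$, since $\Phi\ge\psi$ and $\Phi\ge\psi_0$. If $\Phi\ge1$ on $\bar D$, then $\xi\notin\bar D$; so under either assumption $\mu_0$ is subharmonic near $\xi$. Near $\xi$ we have $-\Phi<M$. Hence the subharmonic function $\mu_0-\Phi=\max\{\mu-\Phi,-\Phi\}$ has the local maximum $M$ at $\xi$ and is constant near $\xi$. It follows that $\mu-\Phi=M$ near $\xi$. This proves \eqref{mu-w}.

By \eqref{mu-w} and \eqref{cover}, $w_n=o(\delta_n^\gamma)$ in $H^1$ near $\supp\nabla\chi$. For $\varphi\in\cH$,
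\[
\hat b(\chi w_n,\varphi)=b(w_n,\chi\varphi)+\int_XA\nabla\chi\cdot(w_n\nabla\bar\varphi-\bar\varphi\nabla w_n).
\]
Since $\ell_n(\chi\varphi)=0$, we deduce from \eqref{hyp-w} that $\|\chi w_n+\cG(\chi p_n)\|=o(\delta_n^\gamma)$. The first statement follows, because $\chi=0$ outside $\Omega_*$.

Under (G2), we may enlarge $K$ to an invariant set. The same argument, applied to $\Pi_jw_n$, $\Pi_jp_n$ and $\Pi_j\ell_n$, gives $\|\cG(\chi\Pi_jp_n)\|_*\to0$ for each $j$. By Caccioppoli's inequality, the map $p\mapsto\cG(\chi p)$ is compact from $\cH'$ to $H^1(B_R\setminus\bar\Omega_*)$. Its composition with $\sum_{j>N}\Pi_j$ therefore tends to $0$ in norm as $N\to\infty$. The second statement follows.
\end{proof}

The third lemma concerns the object in the effective medium. Let $\cY=\{y\in H^1(D):Ly=0\}$ be the space of incident fields. For $y,y'\in\cY$, define the scattered field $Sy\in\cH$ and the form $Q$ by
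\[
(\hat b+c)(Sy,\cdot)=-c(y,\cdot),\qquad Q(y,y')=c(y+Sy,y').
\]
Let $\cY_0=\{y\in\cY:\ Sy=0\text{ outside }D\}$, and let $\cY_1$ be its orthogonal complement in $\cY$. The identities in the next proof are standard in the factorization method; see \cite{KG,CCH}.

\begin{lemma}\label{lem-obj}
We have $Q(y_0,y)=Q(y,y_0)=0$ for $y_0\in\cY_0$ and $y\in\cY$. If \eqref{jump} holds, then
\begin{align}
\|y\|^2_{H^1(D)}&\le C\big(|Q(y,y)|+\|y\|_{L^2(D)}^2+\|Sy\|_{L^2(B_R)}^2\big)&&\text{for }y\in\cY,\label{Q1}\\
\|y\|^2_{H^1(D)}&\le C\big(|Q(y,y)|+\|Sy\|_*^2\big)&&\text{for }y\in\cY_1.\label{Q2}
\end{align}
\end{lemma}

\begin{proof}
Extend $y$ to an element of $\cH$. Since $Sy_0\in H^1_0(D)$ and $Ly=0$ in $D$, we have $Q(y_0,y)=-\hat b(Sy_0,y)=0$. Since $Sy_0$ vanishes on $\partial B_R$,
\[
c(Sy,y_0)=-\overline{(\hat b+c)(Sy_0,Sy)}=-(\hat b+c)(Sy,Sy_0)=c(y,Sy_0).
\]
Hence $Q(y,y_0)=\overline{Q(y_0,y)}=0$.

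Put $\sigma=Sy$ and $v=y+\sigma$. Testing the equation for $\sigma$ with $\sigma$ gives
\[
\Re Q(y,y)=c(v,v)+\Re\hat b(\sigma,\sigma),\qquad-\Re Q(y,y)=-c(y,y)+\Re(\hat b+c)(\sigma,\sigma).
\]
In $D$ we have $\dive(A_c\nabla v)+k^2\Sigma_cv=0$ and $Ly=0$. By Caccioppoli's inequality, the $L^2(D\setminus\mathcal N)$ norms of $\nabla v$ and $\nabla y$ are bounded by the $L^2(D)$ norms of $v$ and $y$. In the first case of \eqref{jump}, the first identity therefore bounds $\|v\|_{H^1(D)}^2+\|\sigma\|^2$ by the right side of \eqref{Q1}. In the second case, the second identity bounds $\|y\|^2_{H^1(D)}$ in the same way. This proves \eqref{Q1}.

If \eqref{Q2} fails, there are unit vectors $y_n\in\cY_1$ with $Q(y_n,y_n)\to0$, $\|Sy_n\|_*\to0$ and $y_n\rightharpoonup y$. Then $Sy=0$ outside $\bar\Omega_*$. Since $B_R\setminus\bar D$ is connected, $Sy=0$ outside $D$. So $y\in\cY_0\cap\cY_1=\{0\}$, and this contradicts \eqref{Q1}.
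\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
We may assume that $f\neq0$. We write $u=u_\delta$ and use \eqref{eq-h}--\eqref{eq-z}.

\medskip
\noindent{\bf Step 1:} Energy estimates. Put $\sigma=-\cG p$. By \eqref{eq-h},
\begin{equation}\label{dec}
u=\hat u+\sigma+\rho-z\quad\text{in }B_R\setminus\bar\Omega_2,\qquad\text{where }\|\rho\|\le C\delta\|u\| .
\end{equation}
Since $\mR^d\setminus\bar\Omega_*=\{\psi_0>0\}$, Lemma~\ref{lem-z} and \eqref{z-bd} show that, for every open $O\Subset\mR^d\setminus\bar\Omega_*$, there is $\beta>0$ with
\begin{equation}\label{z-out}
\|z\|_{H^1(O)}\le C\delta^{\beta/2}\,\delta^{1/2}\|u\| .
\end{equation}
Hence $|\ell(u)|\le C\|\ell\|\big(\|\ell\|+\|\sigma\|_*+\delta^{1/2}\|u\|\big)$, and \eqref{stab} yields
\begin{equation}\label{en1}
\delta\|u\|^2\le C\|\ell\|\big(\|\ell\|+\|\sigma\|_*\big).
\end{equation}

Let $y=(u-\sigma)|_D$. For $\varphi\in H^1_0(D)$ we have $b(u,\varphi)=-p(\varphi)=b(\sigma,\varphi)$. So $y\in\cY$, $\sigma=Sy$, and $p=Q(y,\cdot)$ on $\cY$. Write $y=y_0+y_1$ with $y_j\in\cY_j$, and set
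\[
M=\|\ell\|+\|y_1\|_{H^1(D)},\qquad N=\|\ell\|+\|y\|_{H^1(D)} .
\]
On a neighborhood of $\supp f$ we have $\sigma=Sy_1$. So the argument for \eqref{en1} also gives
\begin{equation}\label{en2}
\delta\|u\|^2\le C\|\ell\|M .
\end{equation}
Take $z'=z$ in \eqref{eq-w} and $w'=w$ in \eqref{eq-z}. Since $b$ is Hermitian, we obtain
\[
|\ell(z)-p(z)|\le C\delta\|u\|^2 .
\]
With \eqref{z-out} and \eqref{en2}, this gives $|p(z)|\le C\|\ell\|M$. Also $|p(\rho)|\le C\delta\|u\|^2$. Finally $\hat u|_D\in\cY$, so that $p(\hat u)=Q(y_1,\hat u)$ by Lemma~\ref{lem-obj}. Since $y=\hat u+\rho-z$ in $D$, we conclude that
\begin{equation}\label{en3}
|Q(y_1,y_1)|=|Q(y,y)|=|p(y)|\le C\|\ell\|M .
\end{equation}

We also fix a cut-off function. There is an open set $U$, with $\Dhid\Subset U\Subset X$, such that $\Psi<0$ in $\bar U\setminus\overline{\Dhid}$. It does not meet the closures of the other components, where $\Psi\ge0$. Since $\psi_0\le\Psi<0$ on $\partial U$, we have $\bar U\subset\Omega_*$. Choose a real $\chi\in C_c^\infty(U)$ equal to $1$ near $\overline{\Dhid}$, invariant under (G2). Then choose $\gamma\in(0,1/2)$ with $\Psi<-2\gamma$ on $\supp\nabla\chi$. We apply Lemma~\ref{lem-hid} below with these choices and $\Phi=\Psi$.

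\medskip
\noindent{\bf Step 2:} Proof of the first statement. Put $\tilde w=w-Sy_0$ and $\tilde p=c(y_1+Sy_1,\cdot)$. Then $\tilde w\in V_2$, $\|\tilde w\|\le C\|u\|$ and $\|\tilde p\|\le CM$. By \eqref{eq-w} and the equation for $Sy_0$,
\[
b(\tilde w,z')+\tilde p(z')-\ell(z')=i\delta\,a(u_1,z')\qquad\text{for }z'\in V_3 .
\]
In view of \eqref{en2}, the triple $M^{-1}(\tilde w,\tilde p,\ell)$ satisfies \eqref{hyp-w} along any sequence $\delta_n\to0$. This remains true if $f$ varies with $n$ and has support in a fixed compact subset of $E$. Here $\chi\tilde p=\tilde p$, and $-\cG\tilde p=Sy_1=\sigma$ outside $D$. Lemma~\ref{lem-hid} therefore gives
\[
\|\sigma\|_*=\|Sy_1\|_*\le\eps(\delta)M ,
\]
where $\eps(\delta)\to0$, and $\eps(\delta)=o(\delta^\gamma)$ under (G1). By \eqref{Q2} and \eqref{en3},
\[
M^2\le C\|\ell\|M+C\eps(\delta)^2M^2 .
\]
Thus $M\le C\|\ell\|$ for small $\delta$, and then $\delta^{1/2}\|u\|\le C\|\ell\|$ by \eqref{en2}. The convergence follows from \eqref{dec} and \eqref{z-out}. Since $z=0$ outside $\Omega_3$, we also get \eqref{thm2-rate} for small $\delta$. For the other values of $\delta$, \eqref{thm2-rate} follows from Lemma~\ref{lem-stab}.

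\medskip
\noindent{\bf Step 3:} Proof of the second and third statements. The second is the case $\Dhid=\emptyset$ of the third. Any sequence $\delta_n\to0$ has a subsequence along which
\[
1/N\to t\in[0,\infty),\qquad y/N\rightharpoonup y^\infty\ \text{ in }\cY .
\]
Then $\sigma/N\rightharpoonup Sy^\infty$ in $\cH$, and $u/N\rightharpoonup v:=y^\infty+Sy^\infty$ in $H^1(D)$. By \eqref{en2}, $\delta^{1/2}\|u\|\le CN$.

In $D$ we have $z=\hat u+\rho-y$. Together with \eqref{z-bd}, this shows that Lemma~\ref{lem-exp} applies to $z/N$. Hence
\begin{equation}\label{lim-e}
y^\infty=t\hat u\quad\text{in }\Dexp .
\end{equation}
Next, $\|p\|\le CN$, so Lemma~\ref{lem-hid} applies to $N^{-1}(w,p,\ell)$ by \eqref{eq-w}. Since $\chi p=c_{\Dhid}(u,\cdot)$, the function $\zeta=\cG\big(c_{\Dhid}(v,\cdot)\big)$ vanishes outside $\bar\Omega_*$. By unique continuation it vanishes outside $\Dhid$. The equation for $\zeta$ then says that $(v,v+\zeta)$ solves \eqref{ITP}. Therefore
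\begin{equation}\label{lim-h}
v=0\quad\text{in }\Dhid .
\end{equation}
We have $\hat b(Sy^\infty,\cdot)=-c(v,\cdot)$. By \eqref{lim-e} and \eqref{lim-h}, this gives $(\hat b+c_{\Dexp})(t\hat u+Sy^\infty,\cdot)=t\ell$, that is,
\begin{equation}\label{lim}
t\hat u+Sy^\infty=t\hat u_{\Dexp}.
\end{equation}

Suppose that $t=0$. Then $Sy^\infty=0$ by \eqref{lim}, and $y^\infty=0$ by \eqref{lim-e} and \eqref{lim-h}. From \eqref{Q1} and \eqref{en3} we get $\|y\|_{H^1(D)}/N\to0$. But this ratio equals $1-\|\ell\|/N$, which tends to $1$. Hence $t>0$.

It follows that $N$ and $\delta^{1/2}\|u\|$ stay bounded as $\delta\to0$, that $\sigma\rightharpoonup\hat u_{\Dexp}-\hat u$ in $\cH$, and that $u\rightharpoonup0$ in $H^1(\Dhid)$. By Caccioppoli's inequality, $\sigma$ converges strongly in $H^1$ away from $\bar D$. The conclusion follows from \eqref{dec} and \eqref{z-out}.
\end{proof}

\begin{remark}\label{rem-vis}
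Assume \eqref{jump} and $D\ne\emptyset$. Since $Q=0$ on $\cY_0$, estimate \eqref{Q1} shows that $\cY_0$ has finite dimension. We have $\hat u_D-\hat u=S(\hat u|_D)$, so $\hat u_D=\hat u$ outside $\Omega_3$ only if $\hat u|_D\in\cY_0$. On the other hand, the fields $\hat u|_D$ produced by sources outside $\bar\Omega_3$ form a space of infinite dimension. To see this, cut off solutions of the homogeneous effective equation in $B_R$ and use unique continuation. An exposed object can therefore be detected from outside $\Omega_3$.
\end{remark}

\begin{remark}\label{rem-shape}
For $d\ge3$, Steps 1 and 2 use the symmetry of $D$ only through Lemma~\ref{lem-hid} and the choice of $\chi$. In both places $D$ may be replaced by a larger set. So the first statement of Theorem~\ref{thm2} holds for objects of any shape contained in a hidden body of revolution.
\end{remark}

\section{Proofs of Propositions~\ref{pro1} and~\ref{pro2}}\label{sect-pro}

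We begin with two observations. First, suppose that $\psi<0$ in $U\setminus\bar D$ for a neighborhood $U$ of $\bar D$. Then $\psi$ satisfies the local super-mean inequality at every point of $X$. So $\Psi=\psi$, and all components of $D$ are hidden. Second, if subscripts indicate the dependence on the object, the minimum principle gives
\begin{equation}\label{mono}
\psi_{D'}\le\Psi_{D'}\le\Psi_D\qquad\text{for }D'\subset D .
\end{equation}

\begin{proof}[\bf Proof of Proposition~\ref{pro1}]
The function $\psi$ is $C^1$ up to $\partial D$ from outside. If $\partial_\nu\psi<0$ on $\partial D$, the first observation applies. Suppose that $\partial_\nu\psi(\xi)>0$ for some $\xi\in\partial D$. In isothermal coordinates centered at $\xi$, we have $\psi(x)=\max\{x\cdot e,0\}+o(|x|)$ for some vector $e\neq0$. The mean of $\psi$ over a small circle centered at $\xi$ is then positive. Since $\Psi\ge\psi$ is superharmonic, $\Psi(\xi)>0$. This proves the first statement.

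If $D$ is not exposed, then $\Psi_D=0$ in $D$, and so $\psi_{D'}\le0$ in $D$ by \eqref{mono}. The function $\psi_{D'}$ is harmonic and nonconstant in the connected set $X\setminus\overline{D'}$, so it has no local maximum there. Hence $\psi_{D'}<0$ in $D\setminus\overline{D'}$, and $D'$ is hidden. This proves the second statement.

The function $\Psi-\psi_0$ is nonnegative and superharmonic in $X$. If it is positive, then $\Psi>0$ on $\bar D\setminus\Omega_*$. Otherwise it vanishes identically. In that case $\psi_0\ge0$ in $D$, and hence $\Psi=\psi_0>0$ in $D$. This proves the third statement.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{pro2}]
The function $\Phi=1-2\omega$ is harmonic in $X\setminus\bar D$ and equals its maximum $1$ on $\bar D$. It is thus a continuous superharmonic majorant of $\psi$. We have $\psi_0\le\Phi<0$ on $\partial U$, so $\bar U\subset\Omega_*$. Choose a real $\chi\in C_c^\infty(U)$, equal to $1$ near $\bar D$, and $\gamma\in(0,1/2)$ such that $\Phi<-2\gamma$ on $\supp\nabla\chi$.

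The proofs of \eqref{dec}, \eqref{z-out} and \eqref{en1} do not use \eqref{jump}. Put $m=\|\ell\|+\|\sigma\|_*$. By \eqref{eq-w} and \eqref{en1}, the triple $m^{-1}(w,p,\ell)$ satisfies \eqref{hyp-w}. Since $\Phi=1$ on $\bar D$, Lemma~\ref{lem-hid} needs no bound on $p/m$, and it gives $\|\sigma\|_*=o(\delta^\gamma)\,m$. Hence $m\le2\|\ell\|$ for small $\delta$, and we conclude as in Step 2 above.

For the last assertion, let $\omega_\eps$ be the function $\omega$ associated with the union of the discs of radius $\eps$ centered at the given points. If $D$ is contained in this union, then $\omega\ge\omega_\eps$. Points are removable for bounded harmonic functions. So, as $\eps\to0$, $\omega_\eps$ increases to $(1-\psi_0)/2$, locally uniformly away from the given points. This limit exceeds $1/2$ in $\Omega_*$. We may therefore take for $U$ any fixed neighborhood of the points with $U\Subset X\cap\Omega_*$.
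\end{proof}

\section{Cloaking an object by the circular and spherical lenses}\label{sect-lens}

Let $d\ge2$, $0<r_1<r_2$, $r_3=r_2^2/r_1$ and $\Omega_j=B_{r_j}$. Set
\[
(A,\Sigma)=(\theta^{d-2}I,\theta^d),\qquad
\theta(x)=\begin{cases}r_2^2/r_1^2&\text{in }B_{r_1},\\ r_2^2/|x|^2&\text{in }B_{r_2}\setminus B_{r_1},\\ 1&\text{elsewhere.}\end{cases}
\]
This medium is doubly complementary, with $F(x)=r_2^2x/|x|^2$ and $T(x)=r_3x/r_1$. The effective medium is $(I,1)$, and $\Omega_*=B_{r_*}$ with $r_*=(r_2^3/r_1)^{1/2}$. After a rotation, (G1) or (G2) holds for every ball $D\Subset X$.

\begin{proposition}\label{pro-lens}
For this lens, the following statements hold.
\begin{enumerate}
\item If $r_2<|x_0|<r_*$, then $B(x_0,t)$ is hidden for small $t>0$.
\item Let $(r_2+r_*)/2<|x_0|<r_*$. There is a number $t_c$, depending only on $r_1$, $r_2$ and $|x_0|$, with
\[
0<t_c<r_*-|x_0| ,
\]
such that $B(x_0,t)$ is hidden for $0<t<t_c$ and exposed for $t_c<t<\operatorname{dist}(x_0,\partial X)$.
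\item For every $\eps>0$, there is a connected exposed object contained in $B_{r_2+\eps}$.
\end{enumerate}
\end{proposition}

\begin{proof}
All three statements concern only the planar section, so we may take $d=2$.

For small $t$, the last part of the proof of Proposition~\ref{pro2} gives $\psi\le1-2\omega<0$ on the boundary of a fixed neighborhood $U$ of $x_0$. Hence $\psi<0$ in $U\setminus\bar B(x_0,t)$, and the ball is hidden.

Let $t_c$ be the supremum of the radii $t<\operatorname{dist}(x_0,\partial X)$ for which $B(x_0,t)$ is not exposed. Then $t_c>0$, larger balls are exposed, and smaller balls are hidden by Proposition~\ref{pro1}. Put $t_*=r_*-|x_0|$, which is less than $\operatorname{dist}(x_0,\partial X)$. Fix $t_0\in(0,t_*)$ and let $D_0=B(x_0,t_0)$. In $D_0$ we have $\Psi_{D_0}\ge0>\psi_0$, so $\Psi_{D_0}>\psi_0$ throughout $X$. In particular $\Psi_{D_0}>0$ near $\partial B_{r_*}$. Thus $B(x_0,t_1)$ meets $\{\Psi_{D_0}>0\}$ for some $t_1\in(t_0,t_*)$. By \eqref{mono}, $B(x_0,t)$ is exposed for $t\ge t_1$. Hence $t_c\le t_1<t_*$.

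Finally, fix $r_2<r<r'<\min\{r_2+\eps,r_3\}$. Let $\Gamma$ be a short open arc of $\partial B_r$ centered at $(r,0)$. Take a smooth C-shaped domain $D\Subset X\cap B_{r_2+\eps}$, symmetric about the $x_1$-axis, which contains $\partial B_r\setminus\Gamma$ and the point $\xi=(-r',0)$. We have $\Psi\ge0$ on $\partial B_r\setminus\Gamma$ and $\Psi\ge-1$ on $\Gamma$. The minimum principle in $B_{r_3}\setminus\bar B_r$ gives
\[
\Psi(\xi)\ge\frac{\log(r'/r)}{\log(r_3/r)}-\omega_\Gamma(\xi),
\]
where $\omega_\Gamma$ is the harmonic measure of $\Gamma$ in this annulus. The right side is positive if $\Gamma$ is short enough.
\end{proof}

For example, take $x_0$ as in the second statement and fill $B(x_0,t)$ with a homogeneous material $A_c=\kappa I$, where $0<\kappa\ne1$. By Theorem~\ref{thm2}, the ball is cloaked if $t<t_c$. If $t_c<t<r_*-|x_0|$, it lies strictly within the critical radius, and yet in the limit it scatters exactly as it would in free space. The threshold $t_c$ is the same for all such materials, all frequencies and all dimensions.

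\end{document}
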